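\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hT}{\operatorname{ht}}
\newcommand{\rcp}{\operatorname{rcp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Couplings and topological entropy]{Couplings and the topological entropy of quotients and tensor products of C*-dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couplings of a matrix algebra with its commutant are used to estimate the Voiculescu-Brown entropy. We obtain an automorphism with zero entropy which induces an automorphism with infinite entropy on a quotient, and two automorphisms with finite positive entropies whose tensor product has only the larger of these as its entropy. Hence the entropy is neither monotone under quotients nor additive under tensor products. The same construction gives an inner automorphism of a type I C*-algebra with infinite entropy, and an asymptotically abelian system for which the variational principle fails.
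\end{abstract}

\maketitle

\section{Introduction}

Topological entropy is one of the basic invariants of a homeomorphism of a compact space. Its most widely used noncommutative counterpart was introduced by Voiculescu \cite{V2} for automorphisms of nuclear C*-algebras, and extended to exact C*-algebras by Brown \cite{B1}. This Voiculescu-Brown entropy, written $\hT(\alpha)$, measures how large a finite dimensional algebra must be in order to approximate long pieces of orbits of $\alpha$ by completely positive maps (Section 2 has the definition). Accounts of the theory can be found in \cite{NS3, S}.

Classically, entropy does not increase on passing to a factor or to a closed invariant subset, and it is additive under products. The first of these properties carries over, since $\hT$ does not increase on passing to an invariant subalgebra \cite{B1}. The other two have been open problems since the foundational papers; see \cite{V2, B1, NS3}. One asks whether
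\begin{equation}
\hT(\alpha_{A/I})\leq \hT(\alpha) \tag{Q}
\end{equation}
whenever $\alpha_{A/I}$ is the automorphism induced by $\alpha$ on the quotient by an invariant ideal, and whether
\begin{equation}
\hT(\alpha\otimes\beta)=\hT(\alpha)+\hT(\beta). \tag{T}
\end{equation}
The main aim of this paper is to show that both statements are false, even for separable unital C*-algebras of type I. In Theorem 5.1 the left side of (Q) is infinite while the right side is zero. In Theorem 5.2 the two entropies on the right of (T) are finite and positive, and the left side equals their maximum, which is the least value it can have.

Earlier results bearing on (Q) point in the opposite direction. Kerr \cite{K} showed that $\hT(\alpha)=0$ forces zero topological entropy on the state space, and the latter property clearly passes to quotients. As for (T), the inequality $\leq$ is always true \cite{V2, B1}. The corresponding formula for the dynamical entropy of Connes, Narnhofer and Thirring \cite{CNT} (CNT entropy) was disproved by Narnhofer, St{\o}rmer and Thirring \cite{NST}, but there it is the reverse inequality which always holds, so such examples do not decide (T).

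Two further matters are settled by the same construction. Brown conjectured that type I C*-algebras are characterized by the vanishing of $\hT$ on inner automorphisms; see \cite{B2, KL}. This characterization is known to be correct for CNT entropy \cite{NS2, B2}, and a version of it holds for the contractive approximation entropy of Kerr and Li \cite{KL}. Theorem 6.1 shows that it is incorrect for $\hT$. Secondly, Neshveyev and St{\o}rmer \cite{NS1} proved the variational principle for asymptotically abelian systems under an additional locality assumption, and Theorem 6.2 shows that this assumption cannot be omitted.

Our lower bounds have a parallel in the theory of noncommutative joinings. In \cite{D}, the relatively independent joining over a subsystem is obtained by pairing an algebra with its commutant and composing the diagonal state with conditional expectations, and it is shown that this joining determines the subsystem in the sense of \cite[Proposition 3.5]{D}. We compose the diagonal state with any completely positive map which factors through a finite dimensional algebra, and prove a quantitative statement of the same kind: if the resulting functional is close to the diagonal state on a few observables, then the finite dimensional algebra is large. Closeness is converted into size by Kazhdan's property (T). The use of property (T) against finite dimensional approximation goes back to Voiculescu \cite{V1} and Wassermann \cite{Wa}, and for a single matrix algebra estimates of this sort are known from Pisier's work on quantum expanders \cite{P}.

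The failure of (Q) reflects a fact familiar from quantum information theory, namely that states can be sampled but not cloned (see for example \cite{We}). An average over $m$ tensor factors is well approximated by averages over a few factors chosen at random. However, if the approximation has to start from the full tensor product, then we show that a fixed proportion of the factors must be retained. We therefore build an algebra containing both the full tensor products and the small samples, and let the quotient map discard the samples.

Section 2 collects definitions and background. The finite dimensional estimates are proved in Section 3, and in Section 4 they are assembled into a family of dynamical systems. Quotients and tensor products are treated in Section 5, and inner automorphisms and the variational principle in Section 6.

\section{Definitions and background}

By a \emph{system} $(A,\alpha)$ we mean a separable unital nuclear C*-algebra $A$ together with a $\ast$-automorphism $\alpha$. We abbreviate ``contractive completely positive'' to c.c.p. The \emph{rank} of a finite dimensional C*-algebra $F$ is the dimension of a maximal abelian subalgebra, so $\dim F\leq(\rank F)^{2}$.

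\begin{definition}
Let $(A,\alpha)$ be a system with $A\subset B(H)$. For a finite set $\mathcal{X}\subset A$ and $\delta>0$, let $\rcp(\mathcal{X},\delta)$ be the least rank of a finite dimensional C*-algebra $F$ for which there are c.c.p. maps $\varphi:A\rightarrow F$ and $\psi:F\rightarrow B(H)$ with
\begin{equation*}
\|\psi\circ\varphi(a)-a\|<\delta
\end{equation*}
for all $a\in\mathcal{X}$. Writing $\mathcal{X}^{(n)}:=\bigcup_{i=0}^{n-1}\alpha^{i}(\mathcal{X})$, we set
\begin{equation*}
\hT(\alpha,\mathcal{X}):=\sup_{\delta>0}\limsup_{n\rightarrow\infty}\frac{1}{n}\log\rcp(\mathcal{X}^{(n)},\delta).
\end{equation*}
The \emph{Voiculescu-Brown entropy} $\hT(\alpha)$ is the supremum of $\hT(\alpha,\mathcal{X})$ over all finite $\mathcal{X}\subset A$.
\end{definition}

The following standard facts from \cite{B1} will be used (also see \cite{V2, NS3}).

(E1) The number $\rcp(\mathcal{X},\delta)$ does not depend on the faithful representation of $A$. In particular it is unchanged when an automorphism is applied to $\mathcal{X}$.

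(E2) If $\mathcal{X}_{1}\subset\mathcal{X}_{2}\subset\cdots$ are finite sets such that the union of the sets $\alpha^{t}(\mathcal{X}_{r})$, for $t\in\mathbb{Z}$ and $r\geq1$, has dense linear span in $A$, then $\hT(\alpha)=\sup_{r}\hT(\alpha,\mathcal{X}_{r})$.

(E3) For any two systems,
\begin{equation*}
\max\{\hT(\alpha),\hT(\beta)\}\leq\hT(\alpha\otimes\beta)\leq\hT(\alpha)+\hT(\beta).
\end{equation*}

(E4) If $u\in A\rtimes_{\alpha}\mathbb{Z}$ is the canonical unitary implementing $\alpha$, then the automorphism $\Ad u$ of the crossed product has $\hT(\Ad u)=\hT(\alpha)$.

We also need some well known properties of the group $\Gamma:=SL_{3}(\mathbb{Z})$.

\begin{lemma}
There are a finite set $S$ of involutions generating $\Gamma$ and a number $0<\kappa\leq1$ such that
\begin{equation*}
\frac{1}{|S|}\sum_{g\in S}\sigma(g)\leq(1-\kappa)1+\kappa P
\end{equation*}
for every unitary representation $\sigma$ of $\Gamma$, where $P$ is the projection onto the fixed point space of $\sigma$. Furthermore, $\Gamma$ has irreducible unitary representations of arbitrarily large finite dimension.
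\end{lemma}

\begin{proof}
The elementary matrices $e=1+E_{ab}$, $a\neq b$, generate $\Gamma$. If $d$ is the diagonal matrix with $1$ in position $b$ and $-1$ in the other two positions, then $ded=e^{-1}$, so $e=d(de)$ is a product of two involutions in $\Gamma$. This gives $S$. Since $\Gamma$ has property (T) (see \cite{BHV}), there is a $c>0$, independent of $\sigma$, such that $\max_{g\in S}\|\sigma(g)\xi-\xi\|\geq c\|\xi\|$ whenever $P\xi=0$. Each $\sigma(g)$ with $g\in S$ is self-adjoint, so $\|\sigma(g)\xi-\xi\|^{2}=2\langle\xi,(1-\sigma(g))\xi\rangle$, and we can take $\kappa=\min\{1,c^{2}/(2|S|)\}$.

For every prime $l$, the group $\Gamma$ acts doubly transitively on the projective plane over the field with $l$ elements. The functions with sum zero therefore carry an irreducible representation of dimension $l^{2}+l$.
\end{proof}

The set $S$, the constant $\kappa$ and the number $q:=|S|$ remain fixed for the rest of the paper.

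\section{Couplings and finite dimensional approximation}

In this section we fix an integer $m\geq1$ and an irreducible unitary representation $\pi$ of $\Gamma$ on $\mathbb{C}^{N}$, and work in
\begin{equation*}
M:=M_{N}(\mathbb{C})^{\otimes m}
\end{equation*}
with its tracial state $\tau$. For $I\subset\{1,\dots,m\}$, let $M_{I}\subset M$ be the tensor product of the factors indexed by $I$. For $g\in S$ we denote by $s_{g,i}$ the copy of $\pi(g)$ in the $i$-th factor. It is a self-adjoint unitary.

Let $H_{\tau}$ be $M$ with the inner product $\tau(a^{\ast}b)$, and let $\Omega\in H_{\tau}$ be the unit of $M$. The algebra $M$ acts on $H_{\tau}$ by left multiplication, and its commutant $\tilde{M}$ consists of the right multiplications $\tilde{b}:\xi\mapsto\xi b$. The map $a\otimes\tilde{b}\mapsto a\tilde{b}$ identifies $M\otimes\tilde{M}$ with $B(H_{\tau})$. As in \cite[Section 3]{D}, the \emph{diagonal state} on $M\otimes\tilde{M}$ is given by
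\begin{equation*}
\Delta(a\otimes\tilde{b}):=\langle\Omega,a\tilde{b}\Omega\rangle=\tau(ab).
\end{equation*}

\begin{definition}
For a c.c.p. map $\Theta:M\rightarrow M$ we set
\begin{equation*}
\omega_{\Theta}:=\Delta\circ(\Theta\otimes\id).
\end{equation*}
We say that $\Theta$ \emph{factors through} a finite dimensional C*-algebra $F$ if it is a composition of c.c.p. maps $M\rightarrow F\rightarrow M$.
\end{definition}

Note that $\omega_{\Theta}$ is a positive functional with $\omega_{\Theta}(1)\leq1$. If $\Theta$ is unital and trace preserving, it is a coupling of $M$ with its commutant. If $\Theta$ is the trace preserving conditional expectation onto a subalgebra $F$, it is the relatively independent joining over $F$ from \cite{D}, for the trivial dynamics, and it equals $\Delta$ only when $F=M$. We need a robust form of this last statement.

The space $H_{\tau}$ is a tensor product of $m$ copies of $M_{N}(\mathbb{C})$. Let $P_{i}\in M\otimes\tilde{M}$ act as the projection onto $\mathbb{C}1$ in the $i$-th copy and as the identity in the others. These projections commute, and we write $P_{I}:=\prod_{i\in I}P_{i}$. The following is a version of the usual dimension bound for entanglement fidelity.

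\begin{lemma}
If $\Theta$ factors through $F$, then
\begin{equation*}
\omega_{\Theta}(P_{I})\leq\frac{\dim F}{N^{2|I|}}
\end{equation*}
for every $I\subset\{1,\dots,m\}$.
\end{lemma}

\begin{proof}
Set $d:=N^{|I|}$ and let $(e_{ab})$ be matrix units for $M_{I}$. Then $P_{I}=d^{-1}\sum_{a,b}e_{ab}\otimes\widetilde{e_{ba}}$. Let $E:M\rightarrow M_{I}$ be the trace preserving conditional expectation, and consider the linear map $T:=E\circ\Theta|_{M_{I}}$ on $M_{I}$. Since the elements $d^{1/2}e_{ab}$ form an orthonormal basis of $M_{I}$,
\begin{equation*}
\omega_{\Theta}(P_{I})=\frac{1}{d}\sum_{a,b}\tau(\Theta(e_{ab})e_{ba})=\frac{\Tr T}{d^{2}}.
\end{equation*}
The range of $T$ has dimension at most $\dim F$, and the eigenvalues of $T$ have modulus at most $1$, because $T$ is a contraction for the C*-norm. Hence $|\Tr T|\leq\dim F$.
\end{proof}

\begin{proposition}
Suppose that $\Theta$ factors through $F$ and that
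\begin{equation*}
\frac{1}{qm}\sum_{g\in S}\sum_{i=1}^{m}\omega_{\Theta}(s_{g,i}\otimes\widetilde{s_{g,i}})\geq1-\frac{\kappa}{4}.
\end{equation*}
Then $\rank F\geq(N/4)^{m/2}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ act on the $i$-th tensor factor of $H_{\tau}$ by $\xi\mapsto\pi(g)\xi\pi(g)^{\ast}$. Since $\pi$ is irreducible, the projection onto the fixed point space is $P_{i}$. An element $g\in S$ acts as $s_{g,i}\otimes\widetilde{s_{g,i}}$, so by Lemma 2.2
\begin{equation*}
\frac{1}{q}\sum_{g\in S}s_{g,i}\otimes\widetilde{s_{g,i}}\leq(1-\kappa)1+\kappa P_{i}.
\end{equation*}
Averaging over $i$ and applying $\omega_{\Theta}$, we find that $\bar{P}:=m^{-1}\sum_{i}P_{i}$ satisfies $\omega_{\Theta}(\bar{P})\geq3/4$.

Set $k:=\lceil m/2\rceil$. On a joint eigenspace of $P_{1},\dots,P_{m}$, either $\bar{P}<1/2$ or at least $k$ of the $P_{i}$ are equal to $1$. Therefore
\begin{equation*}
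\bar{P}\leq\frac{1}{2}+\frac{1}{2}\sum_{|I|=k}P_{I}.
\end{equation*}
Together with Lemma 3.2 this gives
\begin{equation*}
\frac{1}{2}\leq\sum_{|I|=k}\omega_{\Theta}(P_{I})\leq\frac{2^{m}(\rank F)^{2}}{N^{m}},
\end{equation*}
so $(\rank F)^{2}\geq N^{m}/2^{m+1}\geq(N/4)^{m}$.
\end{proof}

Our systems will not be generated by the $s_{g,i}$ themselves, but by their signed averages. For $g\in S$, $\varepsilon\in\{-1,1\}^{m}$ and non-empty $I\subset\{1,\dots,m\}$, set
\begin{equation*}
x_{g,\varepsilon}:=\frac{1}{m}\sum_{i=1}^{m}\varepsilon_{i}s_{g,i}\in M
\quad\text{and}\quad
x_{g,\varepsilon}^{I}:=\frac{1}{|I|}\sum_{i\in I}\varepsilon_{i}s_{g,i}\in M_{I}.
\end{equation*}
These are self-adjoint contractions. The next result says that the $x_{g,\varepsilon}$ are expensive to approximate. This remains so when the approximating maps may use a further direct summand, provided that the operators in that summand overlap very little.

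\begin{proposition}
Assume that $(3/4)^{m}\leq\kappa/16$. Let $A$ be a nuclear C*-algebra of operators on $(\mathbb{C}^{N})^{\otimes m}\oplus H^{\prime}$ which contains $M\oplus0$. Suppose that $A$ also contains a family
\begin{equation*}
\mathcal{X}=\{x_{g,\varepsilon}\oplus y_{g,\varepsilon}:g\in S,\ \varepsilon\in\{-1,1\}^{m}\},
\end{equation*}
where the $y_{g,\varepsilon}$ are self-adjoint and $\sum_{\varepsilon}|y_{g,\varepsilon}|\leq1$ for every $g$. Then $\rcp(\mathcal{X},\kappa/16)\geq(N/4)^{m/2}$.
\end{proposition}

\begin{proof}
Let $F$, $\varphi$ and $\psi$ be as in Definition 2.1 with $\delta=\kappa/16$. Let $\Xi:A\rightarrow M$ be the compression of $\psi\circ\varphi$ to $(\mathbb{C}^{N})^{\otimes m}$, and set $\Theta(a):=\Xi(a\oplus0)$ for $a\in M$. Then $\Theta$ factors through $F$, and
\begin{equation}
\|\Theta(x_{g,\varepsilon})+\Xi(0\oplus y_{g,\varepsilon})-x_{g,\varepsilon}\|<\delta. \tag{1}
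\end{equation}

Fix $g\in S$ and let $\mathbb{E}$ denote the average over $\varepsilon$. The elements
\begin{equation*}
\rho_{\varepsilon}:=\prod_{i=1}^{m}\left(1+\tfrac{1}{2}\varepsilon_{i}s_{g,i}\right)
\end{equation*}
satisfy $0\leq\rho_{\varepsilon}\leq(3/2)^{m}$, as well as $\mathbb{E}\rho_{\varepsilon}=1$ and $\mathbb{E}(\varepsilon_{i}\rho_{\varepsilon})=s_{g,i}/2$. Consequently $\mathbb{E}\tau(\rho_{\varepsilon}x_{g,\varepsilon})=1/2$ and
\begin{equation*}
\mathbb{E}\tau(\rho_{\varepsilon}\Theta(x_{g,\varepsilon}))=\frac{1}{2m}\sum_{i=1}^{m}\omega_{\Theta}(s_{g,i}\otimes\widetilde{s_{g,i}}).
\end{equation*}
Since $\Xi$ is a positive contraction, we also have
\begin{equation*}
\mathbb{E}\tau(\rho_{\varepsilon}\Xi(0\oplus y_{g,\varepsilon}))
\leq\left(\frac{3}{2}\right)^{m}2^{-m}\sum_{\varepsilon}\tau(\Xi(0\oplus|y_{g,\varepsilon}|))
\leq\left(\frac{3}{4}\right)^{m}.
\end{equation*}
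Now apply the positive functional $\tau(\rho_{\varepsilon}\,\cdot\,)$ to the self-adjoint element in (1) and average over $\varepsilon$. Since $\mathbb{E}\tau(\rho_{\varepsilon})=1$, the result is
\begin{equation*}
\frac{1}{m}\sum_{i=1}^{m}\omega_{\Theta}(s_{g,i}\otimes\widetilde{s_{g,i}})\geq1-2\delta-2\left(\frac{3}{4}\right)^{m}\geq1-\frac{\kappa}{4}.
\end{equation*}
This holds for every $g\in S$, so Proposition 3.3 applies.
\end{proof}

On the other hand, the powers of $x_{g,\varepsilon}$ can be recovered from small samples of the tensor factors, with an error which depends on neither $m$ nor $N$.

\begin{lemma}
For $1\leq\ell\leq m$ and $k\geq1$ we have
\begin{equation*}
\Bigg\|\binom{m}{\ell}^{-1}\sum_{|I|=\ell}(x_{g,\varepsilon}^{I})^{k}-(x_{g,\varepsilon})^{k}\Bigg\|\leq\frac{k}{\sqrt{\ell}}.
\end{equation*}
\end{lemma}

\begin{proof}
All the operators involved lie in the abelian algebra generated by $s_{g,1},\dots,s_{g,m}$. A character of this algebra sends the $\varepsilon_{i}s_{g,i}$ to numbers $z_{i}=\pm1$. Let $z$ be the mean of all of these numbers, and $z_{I}$ their mean over $I$. For a uniformly chosen set $I$ of size $\ell$, the expectation of $z_{I}$ is $z$. Its variance is at most $1/\ell$, since distinct draws without replacement have non-positive covariance. The lemma now follows from $|z_{I}^{k}-z^{k}|\leq k|z_{I}-z|$ and the Cauchy-Schwarz inequality.
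\end{proof}

\section{A family of type I systems}

We now place the operators of the previous section along the orbit of a single element. There is one \emph{level} for each integer $j\geq2$, and the construction depends on an exponent $p\in\{2,3\}$.

Set $m_{j}:=j^{3}$ and $D_{j}:=q2^{m_{j}}$. We choose integers $\lambda_{j}$, $N_{j}$ and $L_{j}$ recursively, where $N_{j}$ is the dimension of an irreducible unitary representation of $\Gamma$. Given $N_{j}$, we write $M_{j}$ and $M_{j,I}$ for the algebras $M$ and $M_{I}$ of Section 3 with $m=m_{j}$ and $N=N_{j}$, and we set
\begin{equation*}
\hat{M}_{j}:=M_{j}\oplus\bigoplus_{|I|=j}M_{j,I}.
\end{equation*}
Note that $\hat{M}_{j}$ has at most $2^{m_{j}}$ summands. When the levels below $j$ have been chosen, first take $\lambda_{j}$ so large that
\begin{equation}
\lambda_{j}\geq D_{j}4^{m_{j}},\qquad
\lambda_{j}\geq\sum_{i<j}D_{i}\rank\hat{M}_{i},\qquad
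\lambda_{j}\geq2qL_{i}\ \text{ for all }i<j. \tag{2}
\end{equation}
Then use Lemma 2.2 to find $N_{j}$ with $\log N_{j}\geq\lambda_{j}2^{D_{j}}$, and set
\begin{equation}
L_{j}:=\lceil j^{p}\log N_{j}\rceil. \tag{3}
\end{equation}
In particular $L_{j}\geq\lambda_{j}2^{D_{j}}$, and the $\lambda_{j}$ are strictly increasing.

Write $S=\{g_{0},\dots,g_{q-1}\}$, and let $\nu_{j}$ be a bijection from $S\times\{-1,1\}^{m_{j}}$ onto $\{1,\dots,D_{j}\}$. To each pair in this set we assign the time
\begin{equation*}
t_{j}(g_{a},\varepsilon):=2aL_{j}+\lambda_{j}2^{\nu_{j}(g_{a},\varepsilon)}.
\end{equation*}
The times with a given $g$ form a \emph{cluster} $T_{j,g}$, and $T_{j}$ denotes the union of the $q$ clusters.

\begin{lemma}
The set $T_{j}$ consists of $D_{j}$ points of $[1,2qL_{j})$. Distinct points of $T_{j}$ differ by at least $\lambda_{j}$, and points in different clusters differ by more than $L_{j}$. Furthermore, if $(i,t)\neq(j,0)$, then $(t+T_{j,g})\cap T_{i}$ contains at most one point for every $g\in S$.
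\end{lemma}

\begin{proof}
The first two statements follow from the definition, since $T_{j,g_{a}}\subset(2aL_{j},2aL_{j}+L_{j}]$. If $i\neq j$, then by (2) the diameter of one of the sets $T_{i}$ and $T_{j}$ is less than every gap of the other, which proves the last statement in this case.

Suppose that $i=j$ and that two distinct points of $T_{j,g}$ are moved into $T_{j}$ by adding $t$. Their images differ by less than $L_{j}$, so they lie in one cluster. Comparing differences, we obtain an equation $2^{a}-2^{b}=2^{c}-2^{d}\neq0$, where $a,b$ are the values of $\nu_{j}$ for the two points, and $c,d$ those for their images. This forces $a=c$. Since $\nu_{j}$ is injective, the first point is equal to its image, and so $t=0$.
\end{proof}

Let $K$ be an infinite set of levels. We call the pairs $(j,t)\in K\times\mathbb{Z}$ \emph{sites}, and consider the C*-algebras of bounded families
\begin{equation*}
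\prod_{(j,t)}M_{j}\quad\text{and}\quad\prod_{(j,t)}\hat{M}_{j},
\end{equation*}
acting on the direct sums of the natural Hilbert spaces of their summands. Both carry the shift, which sends $a$ to the family $(j,t)\mapsto a(j,t+1)$. Define self-adjoint contractions $h$ and $\hat{h}$ in these two algebras by
\begin{equation*}
h(j,t_{j}(g,\varepsilon)):=x_{g,\varepsilon}
\quad\text{and}\quad
\hat{h}(j,t_{j}(g,\varepsilon)):=x_{g,\varepsilon}\oplus\bigoplus_{|I|=j}x_{g,\varepsilon}^{I},
\end{equation*}
with $h(j,t)=0$ and $\hat{h}(j,t)=0$ for $t\notin T_{j}$.

\begin{definition}
Let $A_{K}$ be the C*-algebra generated by $1$, the finitely supported families and the shifts of $h$, and let $\alpha_{K}$ be the restriction of the shift to $A_{K}$. The pair $(\hat{A}_{K},\hat{\alpha}_{K})$ is defined in the same way, using $\hat{M}_{j}$ and $\hat{h}$.
\end{definition}

We denote by $\mathcal{J}\subset A_{K}$ the closure of the finitely supported families. It is an invariant ideal, and a $c_{0}$-direct sum of matrix algebras. Let $\mathcal{X}_{r}\subset A_{K}$ consist of $1,h,\dots,h^{r}$ together with a fixed system of matrix units at each of the sites $(j,0)$ with $j\leq r$. The sets $\hat{\mathcal{X}}_{r}\subset\hat{A}_{K}$ are defined analogously.

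\begin{proposition}
The algebras $A_{K}$ and $\hat{A}_{K}$ are separable and of type I, and hence nuclear. The sequences $(\mathcal{X}_{r})$ and $(\hat{\mathcal{X}}_{r})$ satisfy the hypothesis of (E2). There is a surjective $\ast$-homomorphism $Q:\hat{A}_{K}\rightarrow A_{K}$ with $Q\circ\hat{\alpha}_{K}=\alpha_{K}\circ Q$.
\end{proposition}

\begin{proof}
For $t\neq t^{\prime}$, the product $\alpha_{K}^{t}(h)\alpha_{K}^{t^{\prime}}(h)$ vanishes on every level with $\lambda_{j}>|t-t^{\prime}|$, by Lemma 4.1. It is therefore finitely supported. So every word in the generators of $A_{K}$ is either finitely supported or a shift of a power of $h$, which gives the hypothesis of (E2) and separability. It also follows that $A_{K}/\mathcal{J}$ is abelian. As $\mathcal{J}$ is of type I, so is $A_{K}$. The same argument applies to $\hat{A}_{K}$.

The map which deletes the summands $M_{j,I}$ at every site is a $\ast$-homomorphism commuting with the shifts. It sends the generators of $\hat{A}_{K}$ onto those of $A_{K}$, and we let $Q$ be its restriction.
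\end{proof}

We can now estimate the growth of the approximation ranks, beginning with the lower bound.

\begin{proposition}
In the system $(A_{K},\alpha_{K})$ we have
\begin{equation*}
\rcp\left(\{h\}^{(2qL_{j})},\kappa/16\right)\geq(N_{j}/4)^{m_{j}/2}
\end{equation*}
for all sufficiently large $j\in K$.
\end{proposition}

\begin{proof}
By Lemma 4.1, the set on the left contains the elements $\alpha_{K}^{t_{j}(g,\varepsilon)}(h)$. Separating the site $(j,0)$ from all the others, we write them as $x_{g,\varepsilon}\oplus y_{g,\varepsilon}$. The component of $y_{g,\varepsilon}$ at a site $(i,t)\neq(j,0)$ is $h(i,t+t_{j}(g,\varepsilon))$. For fixed $g$ this is non-zero for at most one $\varepsilon$, again by Lemma 4.1, so $\sum_{\varepsilon}|y_{g,\varepsilon}|\leq1$. Since $A_{K}$ contains the copy of $M_{j}$ at the site $(j,0)$, Proposition 3.4 applies as soon as $(3/4)^{m_{j}}\leq\kappa/16$.
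\end{proof}

For $n\geq\lambda_{2}$, let $J(n)$ be the largest level $j$ with $\lambda_{j}\leq n$. Note that $J(n)$ does not depend on $K$ and need not belong to $K$, and that $J(n)\rightarrow\infty$.

\begin{proposition}
For every $r\geq1$ and $\delta>0$ there is a constant $C$ such that the following holds for all sufficiently large $n$, where $J=J(n)$.

(a) If $J\notin K$ or $n\leq L_{J}$, then both $\rcp(\mathcal{X}_{r}^{(n)},\delta)$ and $\rcp(\hat{\mathcal{X}}_{r}^{(n)},\delta)$ are at most $Cn^{2}$.

(b) If $J\in K$ and $n>L_{J}$, then
\begin{equation*}
\rcp(\mathcal{X}_{r}^{(n)},\delta)\leq Cn^{2}N_{J}^{m_{J}}
\quad\text{and}\quad
\rcp(\hat{\mathcal{X}}_{r}^{(n)},\delta)\leq Cn^{2}N_{J}^{J}.
\end{equation*}
\end{proposition}

\begin{proof}
Take $n$ so large that $J>r$ and $r/\sqrt{J}<\delta$. Call a site $(j,t)$ \emph{active} if $t+i\in T_{j}\cup\{0\}$ for some $0\leq i<n$. Level $j$ has at most $2nD_{j}$ active sites, and at an inactive site every element to be approximated, other than $1$, vanishes.

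We divide the sites into three groups. For each group we construct unital completely positive maps $\varphi$ and $\psi$, where $\varphi$ depends only on the components at these sites and $\psi$ takes values in the operators on the corresponding subspace. The required approximation is the direct sum of the three, so the ranks add. The argument is the same for $A_{K}$ and $\hat{A}_{K}$ until the last step, and we use the notation of $A_{K}$.

(i) The first group consists of the active sites with $j<J$. Here we let $\varphi$ be the restriction to these sites and $\psi$ the inclusion. There is no error, and by (2) the rank is at most
\begin{equation*}
2n\sum_{j<J}D_{j}\rank\hat{M}_{j}\leq2n\lambda_{J}\leq2n^{2}.
\end{equation*}

(ii) The second group consists of all inactive sites and all sites with $j>J$. The shifted matrix units in $\mathcal{X}_{r}^{(n)}$ vanish on this group. Since $\lambda_{j}>n$ for $j>J$, Lemma 4.1 shows that at each of these sites at most one of $\alpha_{K}^{i}(h)$, $0\leq i<n$, is non-zero. At each site choose an index $i$ such that all the others vanish, and an orthonormal basis of eigenvectors of $\alpha_{K}^{i}(h)$.

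Partition $[-1,1]$ into $C_{0}$ intervals of equal length less than $\delta/r$. Sort the basis vectors into classes according to the index $i$ and the interval containing the eigenvalue. There are at most $C_{0}n$ non-empty classes, and we choose one vector from each. Let $\varphi$ be the direct sum of the corresponding vector states, and let $\psi$ send the minimal projection belonging to a class to the projection onto the closed span of that class. On this group of sites every element of $\mathcal{X}_{r}^{(n)}$ is diagonal in the chosen basis, and its entries vary over any one class by at most $r$ times the length of the intervals. So the error is less than $\delta$, and the rank is at most $C_{0}n$.

(iii) The third group consists of the active sites of level $J$, and is empty if $J\notin K$. The shifted matrix units vanish here as well, since $J>r$.

Suppose first that $n\leq L_{J}$. Then for each $t$ the interval $[t,t+n)$ meets at most one cluster, so at the site $(J,t)$ only one $g\in S$ occurs. In each matrix summand at this site, the elements to be approximated lie in the abelian algebra generated by the $s_{g,i}$ of that summand, which has dimension at most $2^{m_{J}}$. Let $\varphi$ be given by the trace preserving conditional expectations onto these abelian algebras, and let $\psi$ be the inclusion. There is no error, and by (2) the rank is at most $2nD_{J}4^{m_{J}}\leq2n^{2}$. This completes the proof of (a).

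Now suppose that $n>L_{J}$. For $A_{K}$ we use restriction and inclusion as in (i), with rank at most $2nD_{J}N_{J}^{m_{J}}\leq2n^{2}N_{J}^{m_{J}}$. For $\hat{A}_{K}$ we let $\varphi$ retain, at each of these sites, only the component in $\bigoplus_{|I|=J}M_{J,I}$, and we define $\psi$ at that site by
\begin{equation*}
\bigoplus_{|I|=J}b_{I}\mapsto\Bigg(\binom{m_{J}}{J}^{-1}\sum_{|I|=J}b_{I}\Bigg)\oplus\bigoplus_{|I|=J}b_{I},
\end{equation*}
where the first component is formed using the inclusions $M_{J,I}\subset M_{J}$. This map is unital and completely positive. By Lemma 3.5, the error on a shift of $\hat{h}^{k}$ with $k\leq r$ is at most $r/\sqrt{J}<\delta$. The rank is at most $2nD_{J}2^{m_{J}}N_{J}^{J}\leq2n^{2}N_{J}^{J}$, which proves (b).
\end{proof}

These estimates translate into the following bounds for the entropy.

\begin{corollary}
For every infinite set $K$ of levels, and for both values of $p$, we have $\hT(\hat{\alpha}_{K})=0$. If $p=2$, then $\hT(\alpha_{K})=\infty$. If $p=3$, then $1/(4q)\leq\hT(\alpha_{K})\leq1$.
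\end{corollary}

\begin{proof}
In case (b) of Proposition 4.5, equation (3) gives
\begin{equation*}
\frac{1}{n}\log N_{J}^{J}\leq J^{1-p}\quad\text{and}\quad\frac{1}{n}\log N_{J}^{m_{J}}\leq J^{3-p}.
\end{equation*}
Since $J(n)\rightarrow\infty$, the upper bounds follow from (E2) and Propositions 4.3 and 4.5. By Proposition 4.4 and (3),
\begin{equation*}
\hT(\alpha_{K})\geq\limsup_{j\in K}\frac{m_{j}\log(N_{j}/4)}{4qL_{j}}=\limsup_{j\in K}\frac{j^{3-p}}{4q},
\end{equation*}
which gives the lower bounds.
\end{proof}

\section{Quotients and tensor products}

We are now in a position to answer the two questions from the introduction. We start with (Q).

\begin{theorem}
There are a separable unital type I C*-algebra $A$, an automorphism $\alpha$ of $A$ and a closed two-sided ideal $I$ with $\alpha(I)=I$, such that
\begin{equation*}
\hT(\alpha)=0\quad\text{and}\quad\hT(\alpha_{A/I})=\infty.
\end{equation*}
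\end{theorem}

\begin{proof}
Take $p=2$ and any $K$, and set $A:=\hat{A}_{K}$, $\alpha:=\hat{\alpha}_{K}$ and $I:=\ker Q$. By Proposition 4.3, the ideal $I$ is invariant and $(A/I,\alpha_{A/I})$ is isomorphic to $(A_{K},\alpha_{K})$. Now apply Corollary 4.6.
\end{proof}

The quotient map in this theorem has a unital completely positive splitting, by the Choi-Effros lifting theorem, but this does not help to transfer approximations. The maps $\varphi$ which achieve zero entropy read precisely those summands $M_{J,I}$ which $Q$ discards, and Proposition 3.4 shows that nothing left in the quotient can take their place.

For (T) we use another feature of Proposition 4.5, namely that exponential growth occurs only at the time scales belonging to levels in $K$. Disjoint sets of levels therefore give systems which are never expensive simultaneously.

\begin{theorem}
There are automorphisms $\alpha$ and $\beta$ of separable unital type I C*-algebras such that $0<\hT(\alpha)<\infty$, $0<\hT(\beta)<\infty$ and
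\begin{equation*}
\hT(\alpha\otimes\beta)=\max\{\hT(\alpha),\hT(\beta)\}<\hT(\alpha)+\hT(\beta).
\end{equation*}
\end{theorem}

\begin{proof}
Take $p=3$ and make one choice of the parameters in Section 4. Let $K$ be the set of even levels and $K^{\prime}$ the set of odd levels, and put $\alpha:=\alpha_{K}$ and $\beta:=\alpha_{K^{\prime}}$. Both entropies are finite and positive by Corollary 4.6. In view of (E3), it remains to bound $\hT(\alpha\otimes\beta)$ from above.

Write $\mathcal{X}_{r}$ and $\mathcal{Y}_{r}$ for the finite sets of Section 4 in $A_{K}$ and $A_{K^{\prime}}$ respectively, and set
\begin{equation*}
\mathcal{Z}_{r}:=\{\alpha^{t}(a)\otimes\beta^{t^{\prime}}(b):a\in\mathcal{X}_{r},\ b\in\mathcal{Y}_{r},\ |t|\leq r,\ |t^{\prime}|\leq r\}.
\end{equation*}
These sets increase with $r$, and their union has dense span in $A_{K}\otimes A_{K^{\prime}}$. Fix $r$ and $\delta$, and write
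\begin{equation*}
R(n):=\rcp(\mathcal{X}_{r}^{(n)},\delta)\quad\text{and}\quad R^{\prime}(n):=\rcp(\mathcal{Y}_{r}^{(n)},\delta).
\end{equation*}
The image of $\mathcal{Z}_{r}^{(n)}$ under $(\alpha\otimes\beta)^{r}$ consists of tensor products of contractions from $\mathcal{X}_{r}^{(n+2r)}$ and $\mathcal{Y}_{r}^{(n+2r)}$. Taking tensor products of approximating maps and using (E1), we obtain
\begin{equation*}
\rcp(\mathcal{Z}_{r}^{(n)},2\delta)\leq R(n+2r)R^{\prime}(n+2r).
\end{equation*}
The level $J(n)$ belongs to only one of $K$ and $K^{\prime}$. So by Proposition 4.5(a) there is a constant $C$ such that
\begin{equation*}
R(n)R^{\prime}(n)\leq Cn^{2}\max\{R(n),R^{\prime}(n)\}
\end{equation*}
for all large $n$. It follows that $\hT(\alpha\otimes\beta,\mathcal{Z}_{r})\leq\max\{\hT(\alpha),\hT(\beta)\}$, and (E2) completes the proof.
\end{proof}

Along the sequence $n=\lambda_{j}$, case (a) of Proposition 4.5 always applies. Together with Proposition 4.4, this shows that the upper limit in Definition 2.1 is in general not a limit. We also note that the algebras in Theorem 5.2 are far from simple, and we make no claim about (T) for simple C*-algebras.

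\section{Inner automorphisms and the variational principle}

In this last section we compare $\hT$ with the CNT entropy $h_{\mu}(\alpha)$ of an invariant state $\mu$. Throughout we take $p=2$ and fix $K$.

An inner automorphism of a type I C*-algebra has zero CNT entropy in every invariant state \cite{NS2}. The next result shows that the topological entropy behaves quite differently. It also shows that (Q) already fails for inner automorphisms.

\begin{theorem}
There is a separable unital type I C*-algebra $B$ containing a unitary $u$ with $\hT(\Ad u)=\infty$. Moreover, $u$ is the image, under a surjective $\ast$-homomorphism, of a unitary $\hat{u}$ in a separable unital type I C*-algebra with $\hT(\Ad\hat{u})=0$.
\end{theorem}

\begin{proof}
Let $u\in B:=A_{K}\rtimes\mathbb{Z}$ and $\hat{u}\in\hat{B}:=\hat{A}_{K}\rtimes\mathbb{Z}$ be the canonical unitaries. The map $Q$ extends to a surjection $\hat{B}\rightarrow B$ sending $\hat{u}$ to $u$, and the entropies are as stated by (E4) and Corollary 4.6. We have to check that the crossed products are of type I.

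Let $\mathcal{J}^{\prime}\subset A_{K}$ be the ideal generated by $\mathcal{J}$ and the shifts of $h$. For $a\in A_{K}$ and any fixed $j\in K$, the limit of $a(j,t)$ as $t\rightarrow\infty$ exists and is a scalar, since this is so for the generators. This defines an invariant character $\chi$ of $A_{K}$ which vanishes on $\mathcal{J}^{\prime}$. Hence $A_{K}/\mathcal{J}^{\prime}=\mathbb{C}$.

As we saw in the proof of Proposition 4.3, the images of distinct shifts of $h$ in $A_{K}/\mathcal{J}$ have product zero. Therefore $\mathcal{J}^{\prime}/\mathcal{J}$ is equivariantly isomorphic to $c_{0}(\mathbb{Z})\otimes Z$ with the shift on $c_{0}(\mathbb{Z})$, where $Z$ is the abelian C*-algebra generated by the image of $h$. Similarly $\mathcal{J}=c_{0}(\mathbb{Z})\otimes\bigoplus_{j\in K}M_{j}$. Crossed products by $\mathbb{Z}$ preserve short exact sequences, so $B$ has a composition series with the successive quotients
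\begin{equation*}
\mathcal{K}\otimes\bigoplus_{j\in K}M_{j},\qquad\mathcal{K}\otimes Z,\qquad C(\mathbb{T}),
\end{equation*}
where $\mathcal{K}$ denotes the compact operators on $\ell^{2}(\mathbb{Z})$. Thus $B$ is of type I. The proof for $\hat{B}$ is the same.
\end{proof}

Recall that $(A,\alpha)$ is \emph{asymptotically abelian} if $\|[\alpha^{t}(a),b]\|\rightarrow0$ as $|t|\rightarrow\infty$ for all $a,b\in A$. The variational principle
\begin{equation*}
\hT(\alpha)=\sup_{\mu}h_{\mu}(\alpha),
\end{equation*}
with the supremum taken over invariant states, is known to fail for suitable systems in which distant translates remain far from commuting; see \cite{NST, NS3}. It was proved in \cite{NS1} for systems which are asymptotically abelian with locality. This condition requires, among other things, that the commutators above be eventually zero for $a$ and $b$ in a dense invariant subalgebra. Convergence to zero alone is not enough:

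\begin{theorem}
The system $(A_{K},\alpha_{K})$ is asymptotically abelian and has exactly one invariant state $\chi$. It satisfies $h_{\chi}(\alpha_{K})=0$ and $\hT(\alpha_{K})=\infty$.
\end{theorem}

\begin{proof}
It suffices to check asymptotic abelianness on the generators. The commutator is zero for large $|t|$ if one of the two generators is finitely supported, since $h$ is finitely supported on each level. For the same reason, $[\alpha_{K}^{t}(h),h]$ vanishes on any fixed finite set of levels when $|t|$ is large. On level $j$ its norm is at most $2/m_{j}$ for every $t$, because
\begin{equation*}
[x_{g,\varepsilon},x_{g^{\prime},\varepsilon^{\prime}}]=\frac{1}{m_{j}^{2}}\sum_{i=1}^{m_{j}}\varepsilon_{i}\varepsilon_{i}^{\prime}[s_{g,i},s_{g^{\prime},i}].
\end{equation*}
Hence $\|[\alpha_{K}^{t}(h),h]\|\rightarrow0$.

Let $\mu$ be an invariant state. If $a\geq0$ is finitely supported, then the sums $\sum_{t=0}^{n-1}\alpha_{K}^{t}(a)$ are bounded in norm, so $\mu(a)=0$. Thus $\mu$ is a state of $A_{K}/\mathcal{J}$. In that quotient the sums $\sum_{t=0}^{n-1}\alpha_{K}^{t}(h^{2})$ have norm at most $1$, so $\mu(h^{2})=0$ as well. Since $A_{K}/\mathcal{J}$ is abelian, $\mu$ vanishes on $\mathcal{J}^{\prime}$, and it is therefore the character $\chi$ from the previous proof. The CNT entropy of a state depends only on the von Neumann algebra system obtained from its cyclic representation \cite{CNT}, which for a character is trivial. So $h_{\chi}(\alpha_{K})=0$, while $\hT(\alpha_{K})=\infty$ by Corollary 4.6.
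\end{proof}

In all of these examples the entropy is carried by sites which no invariant state can see. It is detected instead by coupling each of the matrix algebras $M_{j}$ with its commutant.

\end{document}
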